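\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{booktabs,tabularx}
\usepackage{fullpage}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\DUC}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{A short proof of shadowing and robustness\\ for generalized hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-40pt}

\begin{abstract}
Tikhomirov proved that generalized hyperbolicity of a diffeomorphism of a Banach space implies Lipschitz shadowing, Lipschitz periodic shadowing and density of periodic points in the chain-recurrent set, and that it persists under uniformly $C^1$-small perturbations. The splitting may be discontinuous and is invariant only in the sense of inclusions. We give a short self-contained proof of the whole theorem, based on one telescoping identity for truncated Perron sums. With many terms, the identity reduces shadowing to a single application of the contraction principle. With one term, it yields an explicit splitting for the perturbed map. The proof needs no passage from finite to infinite pseudotrajectories, no graph transform, and no choice of representatives of orbits.
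\end{abstract}

\section{Introduction}

Shadowing and persistence under perturbations are two basic consequences of hyperbolicity \cite{KH,Palmer,PilBook}. For linear operators on Banach spaces, shadowing survives when invariance of the stable and unstable subspaces is weakened to a pair of inclusions \cite{BCDMP,CGP}. Building on this and on Pilyugin's work on sequences of linear maps, Tikhomirov \cite{T1} introduced the following nonlinear notion. Here and below, $\Bb\ne\{0\}$ is any Banach space.

\begin{defin}\label{def:GH}
A diffeomorphism $f:\Bb\to\Bb$ is \textit{generalized hyperbolic} with constants $C>0$, $\lambda\in(0,1)$ if one can assign to each $x\in\Bb$ projections $P_x,Q_x$, with ranges $E^s_x,E^u_x$, so that
\begin{itemize}
\item[(GH1)] $P_x+Q_x=\Id$ and $\|P_x\|,\|Q_x\|\le C$;
\item[(GH2)] $Df(x)E^s_x\subseteq E^s_{f(x)}$ and $D(f^{-1})(x)E^u_x\subseteq E^u_{f^{-1}(x)}$;
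\item[(GH3)] $\|Df^n(x)|_{E^s_x}\|\le C\lambda^n$ and $\|D(f^{-n})(x)|_{E^u_x}\|\le C\lambda^n$ for all $n>0$.
\end{itemize}
\end{defin}

Nothing is assumed about the dependence of $P_x$ on $x$. The main theorem of \cite{T1}, restated below as Theorem~\ref{thm:main}, gives shadowing and robustness for such maps. Two obstacles stand in the way of the classical proofs, and we treat them as follows.

\begin{enumerate}
\item \textbf{Discontinuity.} Along a pseudotrajectory the splitting need not be even approximately invariant. For this reason \cite{T1} first shadows finite pseudotrajectories by induction on their length, and reaches infinite ones through a theorem of Bernardes and Peris \cite{BP}. We never compare the splittings at two different points. Each error is split once, at the point where it occurs, and its two parts are followed for a fixed number of steps.

\item \textbf{Strict inclusions.} Boundedness of forward and backward iterates does not determine the splitting. In \cite{T1} the perturbed splitting is found by two modified graph transforms. We define it directly, by adding a linear constraint to the boundedness condition. The inclusions then hold by definition, and the rest follows from a Neumann series.
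\end{enumerate}

Several ingredients are known. Solving the shadowing equation by Perron sums and a fixed point argument is classical; see \cite{Palmer,PilBook}, and \cite{CLP} for Banach spaces. Shadowing a whole family of pseudotrajectories at once goes back to Anosov \cite[Section~18.1]{KH}. Recovering a dichotomy from the unique bounded response to a point source is the method of \cite[Section~7.6]{Henry}. The subspace $E^s+A^{-1}E^u$, which provides our linear constraint, was used to obtain uniqueness in conjugacy equations by Bernardes and Messaoudi \cite{BM}; see also \cite{BD} and \cite[Section~7]{T1}. Our decay estimate is a simple instance of the argument for inverses of band matrices \cite{DMS}.

We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{T1}. The sequel \cite{T2} recalls the shadowing and robustness results as tools. The closest recent work in method is \cite{T3}, on endomorphisms of closed manifolds. There, approximate right inverses are built from solutions on finite preimage trees by a partition of unity and averaging, and are corrected by a Neumann series. Green families for linear systems are studied in \cite{DP}, and shadowing is derived from given right inverses along pseudotrajectories in \cite{DO}. None of these results is used in our proof.

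Section~\ref{sec:results} states the theorem and Section~\ref{sec:scheme} outlines the argument. The complete proof occupies Sections~\ref{sec:linear} and~\ref{sec:proof}. Section~\ref{sec:discussion} records two by-products, and the Appendix sharpens the constant in the robustness statement.

\section{Main results}\label{sec:results}

\subsection{The class of diffeomorphisms}

As in \cite{T1}, let $\DUC(\Bb)$ consist of the $C^1$-diffeomorphisms $f:\Bb\to\Bb$ for which
\begin{equation}\label{eq:class}
\|Df(x)\|,\ \|D(f^{-1})(x)\|\le R,\qquad \|Df(x+v)-Df(x)\|\le r(|v|),\qquad x,v\in\Bb,
\end{equation}
with some constant $R$ and some nondecreasing function $r$ such that $r(t)\to0$ as $t\to0$. The bound on the Taylor remainder that is also listed in \cite{T1} follows from \eqref{eq:class}. Since $\Bb\ne\{0\}$, we have $R\ge1$, and $C\ge1$ in Definition~\ref{def:GH}. Perturbations are measured by
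$$
\|f-g\|_{C^1}=\sup_x|f(x)-g(x)|+\sup_x\|Df(x)-Dg(x)\|.
$$

\subsection{Shadowing, periodic points, and robustness}

A finite or infinite sequence $\{y_k\}$ is a \textit{$d$-pseudotrajectory} if $|y_{k+1}-f(y_k)|\le d$ for all consecutive indices. The \textit{chain-recurrent set} $CR(f)$ consists of the points $x$ that admit, for each $d>0$, a $d$-pseudotrajectory $y_0,\dots,y_m$ with $m\ge1$ and $y_0=y_m=x$. We write $Per(f)$ for the set of periodic points.

\begin{thm}[{\cite[Theorem~11]{T1}}]\label{thm:main}
Suppose that $f\in\DUC(\Bb)$ is generalized hyperbolic with constants $C,\lambda$. There are $M,d_0>0$ such that the following holds.
\begin{itemize}
\item[\textup{(M1)}] For every $d$-pseudotrajectory $\{y_k\}_{k\in\Zz}$ with $d<d_0$ there is a trajectory $\{x_k\}_{k\in\Zz}$ of $f$ with $|x_k-y_k|\le Md$ for all $k$.
\item[\textup{(M2)}] If moreover $\{y_k\}$ is $m$-periodic, then $\{x_k\}$ can be taken $m$-periodic.
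\item[\textup{(M3)}] $\overline{Per(f)}=CR(f)$.
\item[\textup{(M4)}] Given $\lambda_1\in(\lambda,1)$, one can find $\delta,C_1>0$ so that all $g\in\DUC(\Bb)$ with $\|g-f\|_{C^1}<\delta$ are generalized hyperbolic with constants $C_1,\lambda_1$.
\end{itemize}
\end{thm}

\section{Scheme of the proof}\label{sec:scheme}

Along an exact trajectory, the equation $v_{k+1}=A_kv_k+w_{k+1}$ is solved by Perron sums. We cut these sums off after $N$ terms. The result solves the equation up to two boundary terms (Lemma~\ref{lem:identity}), and this fact is used twice.

For shadowing, $N$ is large. The boundary terms involve only $N$ steps of the dynamics, so they are small along pseudotrajectories as well. They are absorbed into the same contraction as the nonlinearity (Lemma~\ref{lem:shadow}).

For robustness, shadowing reduces the problem to a perturbation of a linear cocycle over a fixed base. Here $N=1$. The range of the truncated sum is then described by a pointwise constraint, under which the perturbed equation has exactly one bounded solution. For a point source, this says that every vector splits uniquely into a stable and an unstable part (Lemma~\ref{lem:robust}). Table~\ref{tab:compare} compares the two proofs.

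\begin{table}[!ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}l >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}p{4.8cm}@{}}
\toprule
 & \textbf{Proof in \cite{T1}} & \textbf{Present proof}\\
\midrule
(M1) & Bounded solutions along trajectories and their perturbation; induction for finite shadowing; the Bernardes--Peris theorem on a sequence space; iterated halving of the error. & One contraction, indexed by $\Zz$.\\
(M2) & (M1); robustness for sequences; periodic bounded solutions; a further iteration. & The same contraction, indexed by $\Zz/m\Zz$.\\
(M4) & Two nonlinear graph transforms with separate growth estimates; periodic and nonperiodic cases; a choice for each orbit. & The same contraction, indexed by $\Bb$; one Neumann series.\\
\bottomrule
\end{tabularx}
\caption{Steps of the two proofs. In both, (M3) follows at once from (M2).}
\label{tab:compare}
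\end{table}

\section{Inhomogeneous linear equations}\label{sec:linear}

Let $I$ be a set and $\sigma:I\to I$ a bijection. A \textit{cocycle} over $(I,\sigma)$ is a family $A=\{A_k\}_{k\in I}$ of isomorphisms of $\Bb$ with $\|A_k^{\pm1}\|$ bounded in $k$. Its iterates are $A_k^{(0)}=\Id$ and
$$
A_k^{(n)}=A_{\sigma^{n-1}k}\cdots A_{\sigma k}A_k,\qquad
A_k^{(-n)}=A_{\sigma^{-n}k}^{-1}\cdots A_{\sigma^{-1}k}^{-1},\qquad n>0.
$$
We call $A$ \textit{generalized hyperbolic} with constants $C,\lambda$ if there are projections $P_k$ and $Q_k=\Id-P_k$, of norm at most $C$, whose ranges $E^s_k,E^u_k$ satisfy
\begin{gather}
A_kE^s_k\subseteq E^s_{\sigma k},\qquad A_k^{-1}E^u_{\sigma k}\subseteq E^u_k,\label{eq:incl}\\
\|A_k^{(n)}|_{E^s_k}\|\le C\lambda^n,\qquad \|A_k^{(-n)}|_{E^u_k}\|\le C\lambda^n,\qquad n>0.\label{eq:exp}
\end{gather}
Definition~\ref{def:GH} is the case of the cocycle $Df$ over $(\Bb,f)$.

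Let $X=\ell^\infty(I,\Bb)$. Any cocycle $A$ and any uniformly bounded operators $P_k$, $Q_k=\Id-P_k$ act on $X$ by
$$
(\cA v)_{\sigma k}=A_kv_k,\qquad (\cP v)_k=P_kv_k,\qquad (\cQ v)_k=Q_kv_k.
$$
The operator $\cA$ is invertible, and $(\cA^nv)_{\sigma^nk}=A_k^{(n)}v_k$ for all $n\in\Zz$. For $N\ge1$ put
\begin{equation}\label{eq:SK}
S_N=\sum_{n=0}^{N-1}\cA^n\cP-\sum_{n=1}^{N}\cA^{-n}\cQ,\qquad K_N=\cA^N\cP+\cA^{-N}\cQ.
\end{equation}
The first of our two linear lemmas requires no hyperbolicity.

\begin{lem}\label{lem:identity}
We have $(\Id-\cA)S_N=\Id-K_N$ and
$$
\|K_N\|\le\sup_k\|A_k^{(N)}P_k\|+\sup_k\|A_k^{(-N)}Q_k\|.
$$
\end{lem}

\begin{lem}\label{lem:robust}
Let $A$ be generalized hyperbolic with constants $C,\lambda$, and let $\lambda_1\in(\lambda,1)$. Every cocycle $B$ over the same base with
$$
\varepsilon:=\sup_k\|B_k-A_k\|\le\frac{\lambda_1-\lambda}{4C^4}
$$
is generalized hyperbolic with constants $C_1=1+4C^4/(1-\lambda_1)$ and $\lambda_1$.
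\end{lem}

\subsection{Truncated Perron sums}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Both sums telescope:
$$
(\Id-\cA)S_N=(\cP-\cA^N\cP)-(\cA^{-N}\cQ-\cQ)=\Id-K_N.
$$
The estimate follows from the formula for $\cA^{\pm N}$.
\end{proof}

\subsection{Robustness for cocycles}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Put $Y_k=E^s_k+A_k^{-1}E^u_{\sigma k}$ and define the linear subspaces
\begin{equation}\label{eq:new}
\begin{aligned}
\tilde E^s_k&=\bigl\{\xi\in\Bb:\ B_k^{(n)}\xi\in Y_{\sigma^nk}\text{ for all }n\ge0,\ \ \sup\nolimits_{n\ge0}|B_k^{(n)}\xi|<\infty\bigr\},\\
\tilde E^u_k&=\bigl\{\xi\in\Bb:\ B_k^{(n)}\xi\in Y_{\sigma^nk}\text{ for all }n<0,\ \ \sup\nolimits_{n<0}|B_k^{(n)}\xi|<\infty\bigr\}.
\end{aligned}
\end{equation}
The inclusions $B_k\tilde E^s_k\subseteq\tilde E^s_{\sigma k}$ and $B_k^{-1}\tilde E^u_{\sigma k}\subseteq\tilde E^u_k$ are immediate. The remaining conditions at an index $i$ involve only its orbit. Pulling all data back by $n\mapsto\sigma^ni$, whether or not this map is injective, we may assume that $I=\Zz$, $\sigma k=k+1$ and $i=0$.

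Write $S=S_1=\cP-\cA^{-1}\cQ$, $K=K_1$ and $c=2C^2$. Let $\cB$ be the operator on $X$ defined by $B$, and let
$$
Y=\{v\in X:\ v_k\in Y_k\text{ for all }k\}.
$$

\textbf{Step 1. The range of $S$ is $Y$.} We have
\begin{equation}\label{eq:S}
(Sw)_k=P_kw_k-A_k^{-1}Q_{k+1}w_{k+1}\in Y_k,\qquad |(Sw)_k|\le C^2\bigl(|w_k|+\lambda|w_{k+1}|\bigr).
\end{equation}
In particular $\|S\|\le c$. Conversely, let $v\in Y$, so that $v_k=a_k+A_k^{-1}b_{k+1}$ with $a_k\in E^s_k$ and $b_{k+1}\in E^u_{k+1}$. The second summand lies in $E^u_k$ by \eqref{eq:incl}. Hence $a=\cP v$ and $b=\cA\cQ v$ are bounded, and $v=S(a-b)$.

\textbf{Step 2. The map $\Id-\cB:Y\to X$ is bijective.} By \eqref{eq:incl}, for $n\ge1$ the operator $\cA^n\cP$ takes values in the range of $\cP$, and $\cA^{-n}\cQ$ in the range of $\cQ$. Thus $KK_n=K_{n+1}$, so $K^n=K_n$. Lemma~\ref{lem:identity} and \eqref{eq:exp} now give $\|K^n\|\le c\lambda^n$, which also holds for $n=0$. By the same lemma,
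$$
(\Id-\cB)S=\Id-\tilde K,\qquad\text{where}\quad \tilde K=K+\Delta,\quad \Delta=(\cB-\cA)S,\quad\|\Delta\|\le c\varepsilon.
$$
Expand $(K+\Delta)^n$. A term with $j$ factors $\Delta$ contains $j+1$ powers of $K$, whose nonnegative exponents add up to $n-j$. Therefore
\begin{equation}\label{eq:powers}
\|\tilde K^n\|\le\sum_{j=0}^n\binom nj c^{j+1}\lambda^{n-j}(c\varepsilon)^j=c(\lambda+c^2\varepsilon)^n\le c\lambda_1^n,
\end{equation}
and $\Id-\tilde K$ is invertible. By Step 1, for each $e\in X$ the equation $(\Id-\cB)v=e$ has exactly one solution in $Y$, namely $v=Sw$ with $w=\sum_{n\ge0}\tilde K^ne$.

\textbf{Step 3. The splitting.} Given $\xi\in\Bb$, take $e_0=\xi$ and $e_k=0$ for $k\ne0$. The equation $(\Id-\cB)v=e$ says that $v_k=B_{k-1}v_{k-1}$ for $k\ne0$ and $v_0-B_{-1}v_{-1}=\xi$. The sequences satisfying these relations are exactly
\begin{equation}\label{eq:green}
v_k=\begin{cases}\phantom{-}B_0^{(k)}\xi^s,&k\ge0,\\ -B_0^{(k)}\xi^u,&k<0,\end{cases}
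\qquad\text{with}\quad\xi^s+\xi^u=\xi.
\end{equation}
By \eqref{eq:new}, such a sequence belongs to $Y$ if and only if $\xi^s\in\tilde E^s_0$ and $\xi^u\in\tilde E^u_0$. So Step 2 gives $\Bb=\tilde E^s_0\oplus\tilde E^u_0$.

\textbf{Step 4. The estimates.} The operators $\cA,\cB$ shift the index by $+1$, the operator $\cA^{-1}$ shifts it by $-1$, and $\cP,\cQ$ preserve it. Hence $\tilde K$ spreads supports by at most one step, and $\tilde K^ne$ vanishes outside $[-n,n]$. By \eqref{eq:powers}, and then by \eqref{eq:S} and $\lambda\lambda_1^{|k+1|}\le\lambda_1^{|k|}$,
\begin{equation}\label{eq:decay}
|w_k|\le\sum_{n\ge|k|}c\lambda_1^n|\xi|=\frac{c\,\lambda_1^{|k|}}{1-\lambda_1}|\xi|,
\qquad
|v_k|\le\frac{c^2\lambda_1^{|k|}}{1-\lambda_1}|\xi|=(C_1-1)\lambda_1^{|k|}|\xi|.
\end{equation}
Since $\xi^s=v_0$ and $\xi^u=\xi-v_0$, both projections have norm at most $C_1$. If $\xi\in\tilde E^s_0$ then $\xi^s=\xi$, and if $\xi\in\tilde E^u_0$ then $\xi^u=\xi$. In these two cases \eqref{eq:green} and \eqref{eq:decay} give the two estimates \eqref{eq:exp} for $B$, with constants $C_1,\lambda_1$.
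\end{proof}

\section{Shadowing, periodic points, and robustness}\label{sec:proof}

Let $f$ be as in Theorem~\ref{thm:main}. Fix an integer $N\ge1$, then $L$ and $M$, and finally $d_0>0$ so that
\begin{equation}\label{eq:const}
C^2\lambda^N<\tfrac18,\qquad L=2CNR^N,\qquad M=2L,\qquad RL\,r(Md_0)\le\tfrac18.
\end{equation}

\subsection{Shadowing of families}

\begin{lem}\label{lem:shadow}
Let $\sigma$ be a bijection of a set $I$, and let points $y_k\in\Bb$, $k\in I$, satisfy $|y_{\sigma k}-f(y_k)|\le d<d_0$. Then there are points $x_k\in\Bb$ such that $x_{\sigma k}=f(x_k)$ and $|x_k-y_k|\le Md$ for all $k\in I$.
\end{lem}

\begin{proof}
Form the operators \eqref{eq:SK} with $A_k=Df(y_k)$, $P_k=P_{y_k}$ and $Q_k=Q_{y_k}$. Since $\|\cA^{\pm1}\|\le R$, we have $\|S_N\|\le L$.

\textbf{Step 1. The operator $K_N$ is small.} Fix $k$. As $f^{\pm1}$ are $R$-Lipschitz, the distances $\rho_n=|y_{\sigma^nk}-f^n(y_k)|$ satisfy $\rho_0=0$ and $\rho_{n\pm1}\le R(\rho_n+d)$. So $\rho_n\le NR^Nd\le Md$ for $|n|\le N$.

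Both $A_k^{(\pm N)}$ and $D(f^{\pm N})(y_k)$ are products of $N$ factors of norm at most $R$. By \eqref{eq:class} and the identity $U^{-1}-V^{-1}=U^{-1}(V-U)V^{-1}$, corresponding factors differ by at most $R^2r(Md)$. Hence
$$
\|A_k^{(\pm N)}-D(f^{\pm N})(y_k)\|\le NR^{N+1}r(Md).
$$
On the other hand, (GH1), (GH3) and \eqref{eq:const} give
\begin{equation}\label{eq:finite}
\|Df^N(x)P_x\|<\tfrac18,\qquad\|D(f^{-N})(x)Q_x\|<\tfrac18,\qquad x\in\Bb.
\end{equation}
By Lemma~\ref{lem:identity}, $\|K_N\|\le\frac14+RL\,r(Md)\le\frac38$.

\textbf{Step 2. The contraction.} Define $F:X\to X$ by
$$
F(v)_{\sigma k}=f(y_k+v_k)-y_{\sigma k}-A_kv_k.
$$
Then $\|F(0)\|\le d$, and by the mean value inequality $F$ is $r(Md)$-Lipschitz on the ball $\|v\|\le Md$. The points $x_k=y_k+v_k$ satisfy $x_{\sigma k}=f(x_k)$ if and only if $(\Id-\cA)v=F(v)$. For $v=S_Nw$, Lemma~\ref{lem:identity} turns this equation into
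$$
w=\Gamma(w):=K_Nw+F(S_Nw).
$$
On the ball $\|w\|\le2d$ we have $\|S_Nw\|\le Md$, so there $\Gamma$ has Lipschitz constant at most $\frac38+L\,r(Md)\le\frac12$. Since $\|\Gamma(0)\|\le d$, the map $\Gamma$ sends this ball into itself and has a unique fixed point $w$ in it. The points $x_k=y_k+(S_Nw)_k$ are as required.
\end{proof}

\subsection{Shadowing and periodic points. Proof of Theorem~\ref{thm:main}\,(M1)--(M3)}

Statements (M1) and (M2) are Lemma~\ref{lem:shadow} for the shift $\sigma k=k+1$ on $\Zz$ and on $\Zz/m\Zz$.

Let $x\in CR(f)$ and $0<d<d_0$. Repeating a $d$-pseudotrajectory from $x$ to $x$ periodically and applying (M2), we find a periodic point within distance $Md$ of $x$. So $CR(f)\subseteq\overline{Per(f)}$. Conversely, if $f^m(p)=p$ with $m\ge1$, then for any $x$ the sequence $x,f(p),\dots,f^{m-1}(p),x$ is an $(R+1)|x-p|$-pseudotrajectory. So $\overline{Per(f)}\subseteq CR(f)$, and (M3) holds.\qed

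\subsection{Robustness. Proof of Theorem~\ref{thm:main}\,(M4)}\label{sec:M4}

Take $\delta\in(0,d_0)$ with $\delta+r(M\delta)\le(\lambda_1-\lambda)/(4C^4)$, and let $g\in\DUC(\Bb)$ satisfy $\|g-f\|_{C^1}<\delta$. Lemma~\ref{lem:shadow} with $I=\Bb$, $\sigma=g$ and $y_x=x$ provides a map $h:\Bb\to\Bb$ such that
$$
h\circ g=f\circ h,\qquad|h(x)-x|\le M\delta.
$$
The cocycle $A_x=Df(h(x))$ over $(\Bb,g)$ has iterates $A_x^{(n)}=D(f^n)(h(x))$, and it is generalized hyperbolic with projections $P_{h(x)},Q_{h(x)}$ and constants $C,\lambda$. The cocycle $B_x=Dg(x)$ over $(\Bb,g)$ satisfies $\|B_x-A_x\|\le\delta+r(M\delta)$. By Lemma~\ref{lem:robust} it is generalized hyperbolic with constants $C_1,\lambda_1$, which is (M4).\qed

\section{Discussion}\label{sec:discussion}

\textbf{The Axiom of Choice.} The proof of (M4) in \cite[Section~6.4]{T1} selects a base point and a shadowing trajectory for every orbit of $g$, and it is left open there whether this can be avoided. No selection occurs above. Once the splitting of $f$ and the integer $N$ are given, $h$ is determined by $\lim_j\Gamma^j(0)$, and the splitting of $g$ is given by \eqref{eq:new}.

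\smallskip

\textbf{Continuous semiconjugacies.} The proof of Lemma~\ref{lem:shadow} uses only (GH1) and \eqref{eq:finite}. It needs neither (GH2) nor the relation $P_x^2=P_x$. The two conditions it does use are convex in the pair $(P_x,Q_x)$, and a fixed pair $(P_z,Q_z)$ satisfies them for all $x$ near $z$. A locally finite partition of unity therefore gives a norm-continuous family of operators satisfying both. Use this family with $I=\Bb$, $y_x=x$, and $\sigma=g$ any homeomorphism with $\sup_x|g(x)-f(x)|<d_0$. Then $S_N$ and $\Gamma$ preserve continuity, so the semiconjugacy $h$ is continuous. This recovers the topological stability theorem of \cite{T2}, where continuous selections and partitions of unity were brought into this setting. The argument does not settle the conjecture of \cite{T1} that generalized hyperbolicity implies structural stability.

\section*{Appendix}

This appendix is not needed for Theorem~\ref{thm:main}. We show that \textit{Lemma~\ref{lem:robust} holds with any prescribed $C_1>C$, provided $\varepsilon$ is small enough in terms of $C,C_1,\lambda,\lambda_1$}. This was expected in \cite[Section~5]{T1}. By Section~\ref{sec:M4}, any $C_1>C$ can then be used in (M4), with a smaller $\delta$.

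Keep the notation of the proof of Lemma~\ref{lem:robust}, and suppose that $\mu:=\lambda+c^2\varepsilon<\lambda_1$. Omitting the term $j=0$ in \eqref{eq:powers} gives
$$
\|\tilde K^n-K^n\|\le c(\mu^n-\lambda^n)\le c\,\theta\lambda_1^n,\qquad
\theta:=\sum_{j\ge0}\frac{\mu^j-\lambda^j}{\lambda_1^j}=\frac{\lambda_1}{\lambda_1-\mu}-\frac{\lambda_1}{\lambda_1-\lambda}.
$$
Let $v^0_k=A_0^{(k)}P_0\xi$ for $k\ge0$ and $v^0_k=-A_0^{(k)}Q_0\xi$ for $k<0$. This sequence lies in $Y$ and solves $(\Id-\cA)v^0=e$. By Step 2 with $B=A$, it equals $S\sum_nK^ne$. Repeating Step 4 for $v-v^0=S\sum_n(\tilde K^n-K^n)e$, we get
$$
|v_k-v^0_k|\le\eta\lambda_1^{|k|}|\xi|,\qquad\eta:=\frac{c^2\theta}{1-\lambda_1}.
$$
For $k=0$ this shows that the new projections differ from $P_0,Q_0$ by at most $\eta$, so their norms are at most $C+\eta$. If $\xi\in\tilde E^s_0$, it follows that $|P_0\xi|\le(1+\eta)|\xi|$, and for $n>0$
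$$
|B_0^{(n)}\xi|=|v_n|\le|A_0^{(n)}P_0\xi|+\eta\lambda_1^n|\xi|\le\bigl(C(1+\eta)+\eta\bigr)\lambda_1^n|\xi|.
$$
For $\xi\in\tilde E^u_0$ the same computation applies with $Q_0$ and $-n$ in place of $P_0$ and $n$. Since $\eta\to0$ as $\varepsilon\to0$, the claim follows.\qed

\begin{thebibliography}{99}
\small

\bibitem{BD} L. Backes, D. Dragi\v{c}evi\'c, \textit{A generalized Grobman--Hartman theorem for nonautonomous dynamics}, arXiv:2003.13445.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi, E. R. Pujals, \textit{Expansivity and shadowing in linear dynamics}, J. Math. Anal. Appl. 461 (2018), 796--816.

\bibitem{BM} N. C. Bernardes Jr., A. Messaoudi, \textit{A generalized Grobman--Hartman theorem}, arXiv:2001.04313.

\bibitem{BP} N. C. Bernardes Jr., A. Peris, \textit{On shadowing and chain recurrence in linear dynamics}, arXiv:2305.02714.

\bibitem{CLP} S.-N. Chow, X.-B. Lin, K. J. Palmer, \textit{A shadowing lemma with applications to semilinear parabolic equations}, SIAM J. Math. Anal. 20 (1989), 547--557.

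\bibitem{CGP} P. Cirilo, B. Gollobit, E. Pujals, \textit{Generalized hyperbolicity for linear operators}, arXiv:1907.01146.

\bibitem{DMS} S. Demko, W. F. Moss, P. W. Smith, \textit{Decay rates for inverses of band matrices}, Math. Comp. 43 (1984), 491--499.

\bibitem{DO} D. Dragi\v{c}evi\'c, M. Onitsuka, \textit{New conditions for Lipschitz shadowing of nonautonomous dynamics}, arXiv:2611.39545.

\bibitem{DP} D. Dragi\v{c}evi\'c, M. Pituk, \textit{Shadowing and topological stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous linear dynamics}, arXiv:2610.08426.

\bibitem{Henry} D. Henry, \textit{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KH} A. Katok, B. Hasselblatt, \textit{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Palmer} K. Palmer, \textit{Shadowing in Dynamical Systems. Theory and Applications}, Kluwer, 2000.

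\bibitem{PilBook} S. Yu. Pilyugin, \textit{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{T1} S. Tikhomirov, \textit{Generalized hyperbolicity for diffeomorphisms of Banach spaces}, arXiv:2510.05499.

\bibitem{T2} S. Tikhomirov, \textit{Discontinuous generalized hyperbolicity and structural stability}, arXiv:2610.04179.

\bibitem{T3} S. Tikhomirov, \textit{Structural stability of endomorphisms: generalized hyperbolicity approach}, arXiv:2612.33691.

\end{thebibliography}

\end{document}
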